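\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sp}{\mathbb S^{d-1}_+}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\tr}{\mathrm T}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title[First passage times of multivariate perpetuities]{Short proofs of the limit theorems for first passage times of multivariate perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F05, 60F10; secondary 60B20, 60G70}
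\keywords{Perpetuities, first passage times, change of measure, precise large deviations, products of random matrices}

\begin{document}

\begin{abstract}
Mentemeier and Xiao obtained a conditioned law of large numbers, a conditioned central limit theorem, precise large deviations and local limit theorems for the first passage times of a perpetuity driven by nonnegative random matrices. We give short proofs of these four results. The first two follow from Kesten's tail theorem by a change of measure at one deterministic time, with no precise large deviation estimate. The last two follow from the Bahadur--Rao--Petrov theorem for matrix products by splitting off a fixed number of terms. The Furstenberg--Kesten type condition and the moment of order $2s$ in the original statements are not needed. We also make explicit two hypotheses on which the original large deviation proof relies, and show by examples that the statement is false without them.
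\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Fix $d\ge1$. On $\R^d$ we use the usual scalar product and the norm $|v|=\sum_i|v_i|$, and $\|\cdot\|$ is the associated operator norm. Put $\R^d_+=[0,\infty)^d$, $\Sp=\{v\in\R^d_+:|v|=1\}$ and $\one=(1,\ldots,1)$. Let $(M_n,Q_n)_{n\ge1}$ be i.i.d.\ pairs, each made of a nonnegative $d\times d$ matrix and a vector in $\R^d_+$, with arbitrary dependence inside a pair. With $\Pi_n=M_1\cdots M_n$ and $\Pi_0$ the identity, the perpetuity sequence and its first passage times are
\[
V_n=\sum_{k=1}^n\Pi_{k-1}Q_k,\qquad \tau_u^y=\inf\{n\ge1:\scal y{V_n}>u\}.
\]
The passage time $\tau_u$ of the norm $|V_n|$ equals $\tau_u^{\one}$. We therefore let $y$ range over $K=\Sp\cup\{\one\}$ and treat all passage times at once. Write $V=V_\infty$. Since $V_n$ increases to $V$,
\[
\{\tau_u^y\le n\}=\{\scal y{V_n}>u\},\qquad \{\tau_u^y<\infty\}=\{\scal yV>u\}.
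\]

The tail of $V$ was determined by Kesten \cite{Kes73}; see also Goldie \cite{Gol91}. For risk processes and random walks, limit theorems for the time of an unlikely passage go back to Segerdahl \cite{Seg55} and Lalley \cite{Lal84}, among others. Perpetuities with $d=1$ were treated by Buraczewski, Collamore, Damek and Zienkiewicz \cite{BCDZ16}, and pointwise estimates followed in \cite{BDZ18}. Also for $d=1$, Korshunov \cite{Kor16} derived the central limit theorem from a large deviation theorem for asymptotically space-homogeneous Markov chains. The results in arbitrary dimension are due to Mentemeier and Xiao \cite{MX}, who developed the method of \cite{BCDZ16}. We know of no other proof for $d>1$.

The purpose of this note is to prove the theorems of \cite{MX} more simply. As in \cite{BCDZ16,MX}, we start from
\begin{equation}\label{split}
V_{n+k}=V_n+\Pi_nV_k',\qquad 1\le k\le\infty,
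\end{equation}
where $V_k'$ has the law of $V_k$ and is independent of $\mathscr F_n=\sigma(M_i,Q_i:i\le n)$. In those papers $k$ grows with $u$, and much of the work goes into estimates on $V'_k$ that are uniform over moving ranges. We take $k=\infty$ for the central limit theorem, so that Kesten's theorem applies directly. For the large deviations we keep $k$ fixed, so that dominated convergence applies.

We quote three inputs: the basic properties of transfer operators, Kesten's theorem and, for large deviations only, a theorem of Xiao, Grama and Liu \cite{XGL20} on the products $\Pi_n$. No result of \cite{MX} is used.

\subsection{Assumptions and preliminaries}
Let $\mu$ be the law of $M_1$, let $I_\mu=\{s\ge0:\E\|M_1\|^s<\infty\}$, and let $I_\mu^\circ$ be its interior. For $s\in I_\mu$ put
\[
\kappa(s)=\lim_{n\to\infty}(\E\|\Pi_n\|^s)^{1/n},\qquad \Lambda(s)=\log\kappa(s).
\]
Set $\iota(M)=\min_{x\in\Sp}|Mx|$. A nonnegative matrix is \emph{allowable} if it has no zero row and no zero column. Let $\Gamma_\mu$ be the semigroup generated by $\operatorname{supp}\mu$.\footnote{As in \cite{BM16}, no closure is taken. The allowability condition in \cite{MX,XGL20} is read in the same way, since under \textbf{A1} the closure contains the zero matrix.} The following conditions from \cite{MX} are \emph{assumed throughout}.
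\begin{itemize}
\item[\textbf{A1.}] For some $\alpha\in I_\mu^\circ$ and $\eta>0$ we have $\Lambda(\alpha)=0$, $\E\|M_1\|^{\alpha+\eta}\iota(M_1)^{-\eta}<\infty$ and $0<\E|Q_1|^{\alpha+\eta}<\infty$.
\item[\textbf{A2.}] All elements of $\Gamma_\mu$ are allowable, and one of them is strictly positive.
\item[\textbf{A3.}] The logarithms of the Perron eigenvalues of the strictly positive elements of $\Gamma_\mu$ generate a dense subgroup of $\R$.
\end{itemize}

We recall some standard facts; see \cite[Proposition 3.1]{BDGM14} and \cite[Proposition 2.1, Lemma 7.2]{BM16}. The function $\Lambda$ is convex, and on $I_\mu^\circ$ it is analytic with $\sigma_s^2:=\Lambda''(s)>0$. Hence $\kappa<1$ on $(0,\alpha)$, $\kappa>1$ to the right of $\alpha$, and $\rho:=1/\Lambda'(\alpha)>0$. For $s\in I_\mu^\circ$, identify functions on $\Sp$ with $s$-homogeneous functions on $\R^d_+$. The operators
\[
P_sf(x)=\E f(M_1x),\qquad P_s^*f(x)=\E f(M_1^\tr x)
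\]
have unique probability eigenmeasures $\nu_s$ and $\nu_s^*$ on $\Sp$ for the eigenvalue $\kappa(s)$. The functions
\[
r_s(x)=\int\scal xz^s\,\nu_s^*(dz),\qquad r_s^*(x)=\int\scal xz^s\,\nu_s(dz),\qquad x\in\R^d_+,
\]
are positive for $x\neq0$ and satisfy
\begin{equation}\label{eigen}
\E r_s(\Pi_nx)=\kappa(s)^nr_s(x),\qquad \E r_s^*(\Pi_n^\tr x)=\kappa(s)^nr_s^*(x).
\end{equation}
Note that $r_s(\one)=r_s^*(\one)=1$.

Every weak limit point of $\nu_\theta$ as $\theta\to s$ is an eigenmeasure of $P_s$ for $\kappa(s)$, and so equals $\nu_s$. Thus $r_s^*(x)$ is jointly continuous in $(s,x)$. In particular $\|\Pi_n\|^s\le|\Pi_n^\tr\one|^s\le c\,r_s^*(\Pi_n^\tr\one)$, and \eqref{eigen} gives
\begin{equation}\label{moment}
\E\|\Pi_n\|^s\le c\,\kappa(s)^n\qquad\text{for all $n\ge0$, locally uniformly in $s\in I_\mu^\circ$.}
\end{equation}
Here and below, $c$ is a positive constant which may change from line to line.

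Kesten's theorem \cite{Kes73} (see also \cite{CM18}) provides a constant $\mathscr C>0$ such that
\begin{equation}\label{kesten}
\lim_{u\to\infty}u^\alpha\,\P(\scal yV>u)=\mathscr C\,r_\alpha^*(y),\qquad y\in\R^d_+.
\end{equation}
Uniformity in $y$ will come from \emph{P\'olya's lemma}: if coordinatewise nondecreasing functions on $\R^d_+$ converge pointwise to a continuous function, they converge uniformly on compact sets. (Squeeze each point between two neighbouring points of a fine grid.) For instance, \eqref{kesten} is uniform on $K$.

\subsection{Laws of large numbers}
\begin{theorem}\label{LLN}
If $h_u\to\infty$ as $u\to\infty$, then, uniformly in $y\in K$,
\[
\lim_{u\to\infty}\P\Big(|\tau_u^y-\rho\log u|>h_u\sqrt{\log u}\ \Big|\ \tau_u^y<\infty\Big)=0.
\]
\end{theorem}
The choices $h_u=\ee\sqrt{\log u}$ and $h_u=b\sqrt{\log\log u}$ give Theorems 1.1 and 2.8 of \cite{MX}.

\subsection{Central limit theorems}
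Let $\Phi$ be the distribution function of $N(0,1)$.
\begin{theorem}\label{CLT}
For every $t\in\R$, uniformly in $y\in K$,
\[
\lim_{u\to\infty}\P\bigg(\frac{\tau_u^y-\rho\log u}{\sigma_\alpha\rho^{3/2}\sqrt{\log u}}\le t\ \bigg|\ \tau_u^y<\infty\bigg)=\Phi(t).
\]
\end{theorem}
This contains \cite[Theorem 1.2]{MX}. For $y\in\Sp$, that theorem also requires a Furstenberg--Kesten type condition \textbf{A4}: the entries within each column of $M_1$ have uniformly bounded ratios. Its proof uses precise large deviations for norms \cite{XGL20} and coefficients \cite{XGL22} of $\Pi_n$, as well as the limiting angular law of $V$ from \cite{CM18}. Our proof uses none of these.

\subsection{Growth of moments}
The constant in the large deviation asymptotics involves the following limit, as in \cite[Lemma 1.4]{MX}.
\begin{lemma}\label{growth}
Let $s\in I_\mu^\circ$, $s>\alpha$ and $\E|Q_1|^s<\infty$. Then $w_n:=\kappa(s)^{-n}\E r_s(V_n)$ increases to a limit $w\in(0,\infty)$.
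\end{lemma}

\subsection{Precise large deviations}
Fix $s\in I_\mu^\circ$ with $s>\alpha$, and let $\beta=1/\Lambda'(s)\in(0,\rho)$. Put $\Lambda^*(q)=\sup_{\theta\in I_\mu}(\theta q-\Lambda(\theta))$, $I(b)=b\Lambda^*(1/b)$ and
\[
C_s=\frac1{s\sigma_s\nu_s(r_s)\sqrt{2\pi}},\qquad \varkappa_s=\frac{C_s\,w}{\sqrt\beta}.
\]
For $T=(\beta-l)\log u$, set $\mathscr C_{\beta,l}(u)=\varkappa_s\,\kappa(s)^{\lfloor T\rfloor-T}$. We state two conditions which are implicit in \cite{MX}; see Remark \ref{compare}.
\begin{itemize}
\item[\textbf{B1.}] $\mu$ is non-lattice: there are no $t>0$, $\omega\in\R$ and $\vartheta:\Sp\to\R$ such that
\[
t\log|gx|+\vartheta(gx/|gx|)-\vartheta(x)\in\omega+2\pi\mathbb Z\quad\text{for all }g\in\operatorname{supp}\mu,\ x\in\operatorname{supp}\nu_s.
\]
\item[\textbf{B2.}] $\E|Q_1|^{s'}<\infty$ for some $s'>s$.
\end{itemize}

\begin{theorem}\label{LD}
Assume \textbf{B1} and \textbf{B2}, and let $l_u\ge0$ tend to $0$. As $u\to\infty$, uniformly in $y\in K$ and $|l|\le l_u$,
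\begin{equation}\label{LDeq}
\P\big(\tau_u^y\le(\beta-l)\log u\big)\sim r_s^*(y)\,\frac{\mathscr C_{\beta,l}(u)}{\sqrt{\log u}}\,u^{-I(\beta-l)}.
\end{equation}
\end{theorem}

\begin{remark}\label{compare}
This is \cite[Theorem 1.5]{MX} without \textbf{A4}, without the condition $2s\in I_\mu^\circ$, and with any vanishing $l$ in place of $0\le l\le(\log u)^{-\epsilon}$.

Conditions \textbf{B1} and \textbf{B2} are not listed in that theorem, but its proof depends on both. Condition \textbf{B2} is used in \cite[Lemmas 2.5 and 4.2]{MX}. Condition \textbf{B1} is the form of non-arithmeticity needed for the Bahadur--Rao--Petrov theorem, and we use it only to quote that theorem. In \cite{XGL20,MX}, condition \textbf{A3} is taken to suffice for this purpose, but it does not exclude shifted lattices. Section \ref{sec:ex} shows that \eqref{LDeq} is false if either condition is omitted, even under all the hypotheses printed in \cite{MX}.
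\end{remark}

\subsection{Local limit theorems}
\begin{theorem}\label{LLT}
In the setting of Theorem \ref{LD}, fix $a\in\R$ and an integer $m\ge1$. With $T=(\beta-l)\log u$, uniformly in $y\in K$ and $|l|\le l_u$,
\[
\P\big(\tau_u^y-T\in(a,a+m]\big)\sim r_s^*(y)\,\big(\kappa(s)^m-1\big)\,\frac{\varkappa_s\,\kappa(s)^{\lfloor T+a\rfloor-T}}{\sqrt{\log u}}\,u^{-I(\beta-l)}.
\]
\end{theorem}
We have $I'(\beta)=-\Lambda(s)$, so this is the formula reached in the proof of \cite[Theorem 1.9]{MX}. For integer $a$, the prefactor equals $r_s^*(y)e^{-aI'(\beta)}(e^{-mI'(\beta)}-1)\mathscr C_{\beta,l}(u)$. The signs in the statement of that theorem, and the value of $I'(\beta)$ displayed before it, should be corrected accordingly. The case $a=-1$, $m=1$ gives the asymptotics of $\P(\tau_u^y=\lfloor T\rfloor)$.

\subsection{Examples}\label{sec:ex}
The two examples justify Remark \ref{compare} and are not used later. In both, $d=1$, $I_\mu=[0,\infty)$ and \textbf{A1}--\textbf{A4} hold.

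\begin{example}[\textbf{B1} cannot be omitted]
Let $Q_1=1$, and let $M_1$ equal $4$ or $1/5$ with probability $1/2$ each. Take $s=1$, so that $\kappa:=\kappa(1)=2.1$ and $w=1/1.1$. For large $n$, let $u$ be the atom of $\Pi_{n-1}$ with $0\le\log u-n/\beta<\log20$. Formula \eqref{LDeq} with $l=\beta-n/\log u=O(1/n)$ would give $\P(\tau_u\le n)\sim w\kappa^n/(u\sigma_1\sqrt{2\pi n})$. However, the de Moivre--Laplace theorem for the tilted law $x\mu(dx)/\kappa$ gives
\[
\P(\tau_u\le n)\ge\P(\Pi_{n-1}=u)\sim\frac{\log20}{\kappa}\cdot\frac{\kappa^n}{u\sigma_1\sqrt{2\pi n}},
\]
and $(\log20)/\kappa>1>w$.
\end{example}

\begin{example}[\textbf{B2} cannot be weakened to $\E|Q_1|^s<\infty$]
Let $\log M_1$ be normal with mean $-1$ and variance $2$. Let $Q_1$ be independent of $M_1$, with $\P(Q_1>x)=x^{-2}(1+\log x)^{-2}$ for $x\ge1$. Then $\Lambda(\theta)=\theta^2-\theta$ and $\E Q_1^2<\infty$. Take $s=2$, so that $\beta=1/3$. Put $l=(\log u)^{-1/3}$, $b=\beta-l$ and $n=\lfloor b\log u\rfloor$. After tilting by $\Pi_{n-1}^2$, the variable $\log\Pi_{n-1}$ is normal with mean $3(n-1)\le\log u$ and variance $2(n-1)$. Hence
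\[
\P(\tau_u\le n)\ge\P(\Pi_{n-1}Q_n>u)\ge\frac{\E[\Pi_{n-1}^2;\,1\le\Pi_{n-1}\le u]}{u^2(1+\log u)^2}\ge\frac{c\,u^{2b-2}}{(\log u)^2}.
\]
Since $I(b)=2-2b+9l^2/(4b)$, the product $u^{I(b)}\P(\tau_u\le n)$ tends to infinity, contrary to \eqref{LDeq}.
\end{example}

\section{Proof of Theorems \ref{LLN} and \ref{CLT}}

A walk conditioned to reach a high level behaves like its exponential tilt; see Asmussen \cite{Asm82}, Bertoin and Doney \cite{BD94} and, for matrix recursions, Collamore and Mentemeier \cite{CM18}. We need this classical idea only at one deterministic time. For $y\in K$ put
\[
Y_n=\Pi_n^\tr y,\qquad A_n=\scal y{V_n}.
\]
By \textbf{A2}, $Y_n\ne0$ almost surely. By \eqref{eigen}, the density $r_\alpha^*(Y_n)/r_\alpha^*(y)$ defines a probability $\widetilde\P$ on $\mathscr F_n$. In this section $y\in K$ may vary with $n$ or $u$, which yields uniformity in $y$.

\begin{lemma}\label{tilt}
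Under $\widetilde\P$, the variable $(\log|Y_n|-n/\rho)/(\sigma_\alpha\sqrt n)$ converges in law to $N(0,1)$. Moreover, if $0<\delta<\min(1,\alpha)$, then $\widetilde\E[(A_n/|Y_n|)^\delta]$ is bounded in $n$ and $y$.
\end{lemma}

\begin{proof}
Fix $z\in\R$ and let $\theta=\alpha+z/\sqrt n$. Since $r_\theta^*/r_\alpha^*\to1$ uniformly on $\Sp$, homogeneity and \eqref{eigen} give
\[
\widetilde\E|Y_n|^{z/\sqrt n}\sim\frac{\E r_\theta^*(Y_n)}{r_\theta^*(y)}=e^{n\Lambda(\theta)}=\exp\Big(\frac{z\sqrt n}\rho+\frac{\sigma_\alpha^2z^2}2+o(1)\Big).
\]
The first claim follows from the continuity theorem for moment generating functions.

For the second, use $A_n^\delta\le c\sum_{k\le n}\|\Pi_{k-1}\|^\delta|Q_k|^\delta$ and $|Y_n|\le c\|\Pi_{k-1}\|\,\|M_k\|\,\|M_{k+1}\cdots M_n\|$. By independence,
\[
\widetilde\E\big[(A_n/|Y_n|)^\delta\big]\le c\,\E\big[A_n^\delta|Y_n|^{\alpha-\delta}\big]
\le c\sum_{k=1}^n\E\|\Pi_{k-1}\|^\alpha\;\E\big[|Q_1|^\delta\|M_1\|^{\alpha-\delta}\big]\;\E\|\Pi_{n-k}\|^{\alpha-\delta}.
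\]
The middle factor is finite by H\"older's inequality. By \eqref{moment}, the sum is at most $c\sum_{j\ge0}\kappa(\alpha-\delta)^j<\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{LLN} and \ref{CLT}]
It suffices to prove Theorem \ref{CLT}, which implies Theorem \ref{LLN}. Define
\[
g(x)=\frac{\P(\scal xV>1)}{r_\alpha^*(x)},\qquad x\in\R^d_+\setminus\{0\}.
\]
As $x\to0$ we have $g(x)\to\mathscr C$, by the uniform version of \eqref{kesten}. Also $g(x)\le c|x|^{-\alpha}$. So $g$ is bounded and vanishes at infinity.

Let $n=\lfloor\rho\log u+t\sigma_\alpha\rho^{3/2}\sqrt{\log u}\rfloor$ and fix $b>1$. By \eqref{split}, $\scal yV=A_n+\scal{Y_n}{V'_\infty}$. Conditioning on $\mathscr F_n$ gives the identity
\begin{equation}\label{identity}
\P\big(\tau_u^y>n,\ \scal yV>bu\big)=u^{-\alpha}\,r_\alpha^*(y)\,\widetilde\E Z,
\end{equation}
where $Z=0$ on $\{A_n>u\}$, and
\[
Z=\Big(b-\frac{A_n}u\Big)^{-\alpha}g\Big(\frac{Y_n}{bu-A_n}\Big)\quad\text{on }\{A_n\le u\}.
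\]
Note that $0\le Z\le(b-1)^{-\alpha}\sup g$.

Since $(\log u-n/\rho)/(\sigma_\alpha\sqrt n)\to-t$, Lemma \ref{tilt} and Markov's inequality show that, for fixed $\ee\in(0,1)$,
\[
\widetilde\P(|Y_n|>u/\ee)\to\Phi(t),\qquad \widetilde\P(|Y_n|\le\ee^2u)\to1-\Phi(t),\qquad \widetilde\P(|Y_n|\le\ee^2u,\ A_n>\ee u)\le c\,\ee^\delta.
\]
On $\{|Y_n|>u/\ee\}$ the variable $Z$ is close to $0$. On $\{|Y_n|\le\ee^2u,\ A_n\le\ee u\}$ it is close to $\mathscr Cb^{-\alpha}$. In both cases the error has a deterministic bound which does not depend on $u$ and tends to $0$ with $\ee$. The rest of the space has probability at most $c\,\ee^\delta+o(1)$. Hence $\widetilde\E Z\to\mathscr Cb^{-\alpha}(1-\Phi(t))$.

Now \eqref{identity} and \eqref{kesten} give
\begin{align*}
\P\big(\tau_u^y>n,\ \scal yV>bu\ \big|\ \tau_u^y<\infty\big)&\to b^{-\alpha}(1-\Phi(t)),\\
\P\big(\scal yV\le bu\ \big|\ \tau_u^y<\infty\big)&\to1-b^{-\alpha}.
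\end{align*}
Letting $b\downarrow1$, we obtain $\P(\tau_u^y>n\mid\tau_u^y<\infty)\to1-\Phi(t)$.
\end{proof}

\section{Proof of Theorems \ref{LD} and \ref{LLT}}

We use the weights $1/(2j^2)$, as in \cite{BDZ18}. Their sum is less than $1$, so
\begin{equation}\label{max}
|V_n|\le\max_{1\le j\le n}2j^2\,\|\Pi_{n-j}\|\,|Q_{n-j+1}|.
\end{equation}

\begin{proof}[Proof of Lemma \ref{growth}]
The function $r_s$ is monotone and $V_{n+1}\ge M_1V_n'$ coordinatewise. So \eqref{eigen} gives $w_{n+1}\ge w_n\ge w_1>0$, as observed in \cite{MX}. By \eqref{max} and \eqref{moment}, $w_n\le c\sum_{j\ge1}j^{2s}\kappa(s)^{-j}<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{LD}}
Assume \textbf{B1} and \textbf{B2}. Decreasing $s'$, we may suppose that $s'\in I_\mu^\circ$. Let $q=\Lambda'(s)$. Limits are now taken along an arbitrary sequence of pairs $(n,u)$ such that
\begin{equation}\label{regime}
n\to\infty,\qquad n^{-1}\log u\to q.
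\end{equation}
For real $T>0$ put
\begin{equation}\label{defp}
p(T,u)=T^{-1/2}\exp\big(-T\Lambda^*(T^{-1}\log u)\big)=T^{-1/2}\inf_{\theta\in I_\mu}\kappa(\theta)^Tu^{-\theta}.
\end{equation}
When $T^{-1}\log u$ is near $q$, the infimum is attained at the point $\theta$ near $s$ where $\Lambda'(\theta)=T^{-1}\log u$. The derivative of $-T\Lambda^*(T^{-1}\log u)$ in $T$ is then $\Lambda(\theta)$. Hence
\begin{equation}\label{shift}
p(n+k,u)\sim\kappa(s)^k\,p(n,u)\qquad\text{uniformly for real $k$ in bounded sets.}
\end{equation}

We quote the following Bahadur--Rao--Petrov theorem. It is formulated with the Euclidean norm $|\cdot|_2$, and hats mark objects defined with that norm.

\begin{theorem}[{\cite[Theorem 2.2]{XGL20}}]\label{BRP}
Assume \textbf{A2}, \textbf{B1} and $\E\|M_1\|^{s+\gamma}\iota(M_1)^{-\gamma}<\infty$ for some $\gamma\in(0,1)$. Let $x\in\R^d_+$ with $|x|_2=1$, let $b>0$, and let $\varphi$ be a Lipschitz function on the Euclidean unit sphere. Then, along \eqref{regime},
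\[
\frac1{p(n,u)}\,\E\Big[\varphi\Big(\frac{\Pi_nx}{|\Pi_nx|_2}\Big);\ |\Pi_nx|_2>bu\Big]\to\hat C_s\,\hat r_s(x)\,\hat\nu_s(\varphi)\,b^{-s}.
\]
\end{theorem}

Condition \textbf{B1} does not depend on the norm, because a change of norm is absorbed by $\vartheta$. The moment condition holds with $\gamma=\ee\eta$ for small $\ee>0$. Indeed, by H\"older's inequality the expectation is at most
\[
\big(\E\|M_1\|^{\alpha+\eta}\iota(M_1)^{-\eta}\big)^{\ee}\big(\E\|M_1\|^{(s-\ee\alpha)/(1-\ee)}\big)^{1-\ee}<\infty.
\]
The theorem also yields the upper tail of the coefficients, for which \cite{MX} relies on \cite{XGL22} and \textbf{A4}.

\begin{lemma}\label{coef}
For all $x,y\in\R^d_+$ we have $\P(\scal y{\Pi_nx}>u)/p(n,u)\to C_s\,r_s(x)\,r_s^*(y)$.
\end{lemma}

\begin{proof}
We may assume that $x,y\ne0$ and, moving a scalar from $x$ to $y$, that $|x|_2=1$. Write $\Pi_nx/u$ in Euclidean polar coordinates $(z,R)$. By Theorem \ref{BRP}, its law, restricted to $\{R>1/|y|_2\}$ and divided by $p(n,u)$, converges weakly to $\hat C_s\hat r_s(x)\,\hat\nu_s(dz)\,sR^{-s-1}dR$. The set $\{R\scal yz>1\}$ lies in this region. Its boundary is null for the limit, since it meets each ray at most once. Its measure is
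\[
\hat C_s\,\hat r_s(x)\int\scal yz^s\,\hat\nu_s(dz)=\hat C_s\,\hat r_s(x)\,\hat r_s^*(y).
\]
By uniqueness, $\hat\nu_s$ and $\nu_s$ are proportional as functionals on $s$-homogeneous functions, and so are $\hat\nu_s^*$ and $\nu_s^*$. The two factors cancel in $r_s(x)r_s^*(y)/\nu_s(r_s)$, so the hats can be removed.
\end{proof}

The next bound holds at every level $u$ and retains the factor $n^{-1/2}$. This is what allows us to keep $k$ fixed in \eqref{split}.

\begin{lemma}\label{bound}
There are a neighbourhood $J\subset(\alpha,s')$ of $s$ and a constant $c$ such that, for all $\theta\in J$, $n\ge0$ and $u>0$,
\[
\P(\|\Pi_n\|>u)+\P(|V_n|>u)\le\frac{c\,\kappa(\theta)^nu^{-\theta}}{\sqrt{n+1}}.
\]
\end{lemma}

\begin{proof}
There is $\delta>0$ such that $\P(\|\Pi_n\|>u)\le2C_s\,p(n,u)$ whenever $n\ge1/\delta$ and $|n^{-1}\log u-q|\le\delta$. Otherwise, as $\|\Pi_n\|\le\scal\one{\Pi_n\one}$, some sequence satisfying \eqref{regime} would contradict Lemma \ref{coef}. By \eqref{defp}, this is the required bound for $\Pi_n$ in that range, for every $\theta$.

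Choose $\ee>0$ such that $[s-2\ee,s+2\ee]\subset(\alpha,s')$ and $|\Lambda'-q|\le\delta/2$ on this interval. Let $J=[s-\ee,s+\ee]$ and $\theta\in J$. If $\pm(n^{-1}\log u-q)>\delta$, then Markov's inequality and \eqref{moment} give
\[
\P(\|\Pi_n\|>u)\le c\,\kappa(\theta\pm\ee)^nu^{-(\theta\pm\ee)}\le c\,\kappa(\theta)^nu^{-\theta}e^{-n\ee\delta/2}.
\]
For $n<1/\delta$, Markov's inequality with exponent $\theta$ suffices. This proves the bound for $\Pi_n$.

For $V_n$, use \eqref{max}, a union bound and the independence of $\Pi_{n-j}$ and $Q_{n-j+1}$. Since $n+1\le(j+1)(n-j+1)$,
\[
\P(|V_n|>u)\le c\sum_{j=1}^n\frac{\kappa(\theta)^{n-j}(2j^2)^\theta\,\E|Q_1|^\theta}{u^\theta\sqrt{n-j+1}}
\le\frac{c\,\kappa(\theta)^nu^{-\theta}}{\sqrt{n+1}}\sum_{j\ge1}\frac{j^{2s'+1/2}}{\kappa(s-\ee)^j}.
\]
The series converges because $\kappa(s-\ee)>1$.
\end{proof}

\begin{proposition}\label{tail}
Along \eqref{regime}, uniformly in $y\in K$,
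\[
\P(\scal y{V_n}>u)\sim C_s\,w\,r_s^*(y)\,p(n,u).
\]
\end{proposition}

\begin{proof}
Write $p=p(n,u)=\kappa(\theta)^nu^{-\theta}/\sqrt n$, where $\theta\to s$ is the minimizer in \eqref{defp}. Fix $y\in\R^d_+$ and $k\ge1$. For each $v\in\R^d_+$, Lemma \ref{coef} and \eqref{shift} give
\[
\P(\scal y{\Pi_{n-k}v}>u)/p\to C_s\,\kappa(s)^{-k}r_s(v)\,r_s^*(y).
\]
By Lemma \ref{bound}, the left side is at most $c(1+|v|^{s'})$ as soon as $\theta\in J$ and $n\ge2k$. Since $\E|V_k|^{s'}<\infty$, dominated convergence, used as in Breiman's lemma \cite{Bre65}, yields
\begin{equation}\label{block}
\P(\scal y{\Pi_{n-k}V_k'}>u)/p\to C_s\,w_k\,r_s^*(y).
\end{equation}
For $\ee\in(0,1)$, the decomposition $V_n=V_{n-k}+\Pi_{n-k}V_k'$ gives
\begin{align*}
\P(\scal y{\Pi_{n-k}V_k'}>u)&\le\P(\scal y{V_n}>u)\\
&\le\P\big(\scal y{\Pi_{n-k}V_k'}>(1-\ee)u\big)+\P\big(|y|\,|V_{n-k}|>\ee u\big).
\end{align*}
Apply \eqref{block} to $y$ and to $y/(1-\ee)$, and apply Lemma \ref{bound} to the last term. All limit points of $\P(\scal y{V_n}>u)/p$ then lie between
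\[
C_s\,w_k\,r_s^*(y)\qquad\text{and}\qquad(1-\ee)^{-s}C_s\,w_k\,r_s^*(y)+c\,(|y|/\ee)^s\kappa(s)^{-k},
\]
where $c$ does not depend on $k$ or $\ee$. Let $k\to\infty$ and then $\ee\to0$. Since $\kappa(s)>1$, both bounds tend to $C_s\,w\,r_s^*(y)$. The convergence is uniform on $K$ by P\'olya's lemma, and the limit is bounded away from $0$ there.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{LD}]
Take any sequences $u\to\infty$ and $l\to0$, and fix $a\in\R$. Let $T=(\beta-l)\log u$ and $n=\lfloor T+a\rfloor$. Then \eqref{regime} holds, and $p(T,u)=u^{-I(\beta-l)}/\sqrt T$. Proposition \ref{tail} and \eqref{shift} give, uniformly in $y\in K$,
\begin{equation}\label{final}
\P(\tau_u^y\le T+a)\sim r_s^*(y)\,\frac{\varkappa_s\,\kappa(s)^{\lfloor T+a\rfloor-T}}{\sqrt{\log u}}\,u^{-I(\beta-l)}.
\end{equation}
Since the sequences were arbitrary, this is uniform in $|l|\le l_u$. The case $a=0$ is \eqref{LDeq}.
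\end{proof}

\subsection{Proof of Theorem \ref{LLT}}
Replacing $a$ by $a+m$ multiplies the right side of \eqref{final} by the constant $\kappa(s)^m>1$. We may therefore subtract the two asymptotics, which proves the theorem. \qed

\end{document}
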